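\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}[1]{\left\Vert #1\right\Vert_{\mathrm{TV}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\title{Long time behavior of telegraph processes:\\ a short proof by renewal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of the theorem of Fontbona, Gu\'erin and Malrieu on the
exponential convergence, in total variation, of telegraph processes in a convex
potential. Cutting the path at its upward crossings of the origin yields a
scalar renewal equation, which becomes a contraction once a small multiple of
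its own primitive is added to it. The proof uses no coupling, no small set and
no ergodic or renewal theorem, and its constants are explicit.
\end{abstract}

\noindent\textbf{MSC Classification 2020:} 60J25, 60K05, 60J76.

\section{Introduction}

\subsection{The model and main result}

One of the simplest piecewise deterministic Markov processes \cite{Davis} is the
telegraph process \cite{Kac}, in which a particle moves on the line at unit
speed and turns back at random times. When the turning rate depends on the
position, it serves as a model of bacterial chemotaxis \cite{EO} and, under the
name of zig-zag process, as a sampling algorithm \cite{BR}. In both settings one
wants to know how fast it forgets its initial state.

Let $Z_t=(Y_t,W_t)$ be the process on $\dR\times\{-1,+1\}$ with generator
\begin{equation}\label{eq:gen}
Lf(y,w)=w\,\partial_yf(y,w)
+\big(a(y)\ind_{\{yw\leq 0\}}+b(y)\ind_{\{yw>0\}}\big)\big(f(y,-w)-f(y,w)\big).
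\end{equation}
Thus $Y$ has velocity $W$, which flips at rate $a(Y)$ on the way to the origin
and at rate $b(Y)$ on the way out.

Fontbona, Gu\'erin and Malrieu proved exponential convergence for constant rates
in \cite{FGM1}, and in \cite{FGM2} under the hypothesis below. The latter proof
couples two copies of the process reflected at the origin, controls the coupling
time through an embedded Markov chain, and then removes the reflection by a
second coupling. Bierkens and Roberts \cite[Theorem~5]{BR} treated continuous
rates, not necessarily monotone, by a shorter route, which is also followed in
\cite{BRZ,Fetique}. They build a Lyapunov function, show that compact sets are
petite, and invoke the Meyn--Tweedie theory \cite{DMT}. This theory can be
replaced by the form of Harris' theorem proved in \cite{HM}. One then needs a
minorization of the law of $Z_t$ at a fixed time, uniformly over a large compact
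set of initial states.

We keep the assumptions of \cite{FGM2} unchanged.

\begin{hyp}\label{hyp:ab}
The functions $a,b:\dR\to(0,\infty)$ are measurable, even and bounded below by
positive constants. On $[0,\infty)$, $a$ is non-increasing and $b$ is
non-decreasing. Finally, $a(y)<b(y)$ whenever $y\neq0$.
\end{hyp}

Write $\mu_t^{y,w}$ for the law of $Z_t$ given $Z_0=(y,w)$. We shall prove the
following statement, which is \cite[Theorem~1.2]{FGM2}.

\begin{thm}[Convergence to equilibrium]\label{th:main}
Under Hypothesis~\ref{hyp:ab}, there are constants $\kappa,K,\lambda>0$ such
that, for all $t\geq0$ and all states $(y,w)$ and $(\tilde y,\tilde w)$,
\[
\TV{\mu_t^{y,w}-\mu_t^{\tilde y,\tilde w}}
\leq K e^{\kappa(|y|\vee|\tilde y|)}e^{-\lambda t}.
\]
\end{thm}

Closed formulas for the constants, in terms of $a$ and $b$, are given in
Remark~\ref{rem:constants}.

The proof only looks at the return time $\tau$ to the state $(0,+1)$. Its law
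$\nu$ has an exponential moment, and it dominates a positive density, as one
sees from the excursions with a single jump. This is the only lower bound we
need, and it concerns one initial state. The key point is that, if $q$ is the
tail function of $\nu$, the kernel $\nu(dt)$ of the renewal equation may be
traded for $\nu(dt)-2\lambda q(t)\,dt$. For small $\lambda$, the new kernel has
total variation less than one even after weighting by $e^{\lambda t}$.
Exponential decay then follows by taking a supremum.

Several ingredients are borrowed. Regeneration at the origin appears in
\cite{FGM1}, and our Lyapunov function is a variant of those of
\cite[Proposition~2.8]{FGM2} and \cite{BR}. The conclusion of our renewal lemma
is a case of the classical exponential renewal theorem, usually proved by
Fourier analysis \cite{Stone} or by coupling \cite[Chapter~VII]{Asmussen},
\cite{BCF}. The idea of subtracting a multiple of the tail from the kernel comes
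from age-structured population models, see \cite[Chapter~3]{Perthame} and also
\cite{GP}; related bounds in discrete time are in \cite{BL}. In its basic form,
that idea requires the modified kernel to be nonnegative, that is, a hazard rate
bounded from below. We let the kernel change sign, and observe that its negative
part has mass $o(\lambda)$ while the gain is of order $\lambda$.

The next subsection fixes notation. Section~\ref{sec:return} contains the two
estimates on $\tau$ and Section~\ref{sec:renewal} the renewal lemma. They are
put together in Section~\ref{sec:proof}.

\subsection{Preliminaries}

We use the norm $\TV{\eta-\tilde\eta}=\sup_D|\eta(D)-\tilde\eta(D)|$, the
supremum being over Borel sets, and write $\dP_z$, $\dE_z$ for the process
started at $z=(y,w)$. Since $|Y_t|\leq|y|+t$ and the rates are locally bounded,
there are finitely many jumps in any bounded time interval.

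Only two general facts are quoted, both from \cite[Sections~25 and~26]{Davis}:
the strong Markov property, and Dynkin's formula. The latter states that, if
$f(\cdot,\pm1)$ are locally Lipschitz, $\alpha\in\dR$ and $S$ is a bounded
stopping time, then
\begin{equation}\label{eq:dynkin}
\dE_z\big[e^{\alpha S}f(Z_S)\big]
=f(z)+\dE_z\int_0^S e^{\alpha s}(L+\alpha)f(Z_s)\,ds .
\end{equation}
As $Y$ is piecewise linear with slopes $\pm1$, it is enough to know $Lf(y,w)$
for almost every $y$.

Set $o=(0,+1)$ and
\[
\sigma=\inf\{t>0: Y_t=0\},\qquad \tau=\inf\{t>0: Z_t=o\}.
\]
Each inter-jump time has a density given the past, so almost surely no jump
occurs at the origin. Hence the successive visits to the origin alternate
between $o$ and $-o=(0,-1)$. Note also that, $a$ and $b$ being even, $-Z$ is
again a process with generator \eqref{eq:gen}.

\section{Basic properties of the return time}\label{sec:return}

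\subsection{Distribution of the return time}

Let $A$ and $B$ be the primitives of $a$ and $b$ vanishing at $0$, and define,
for $t>0$,
\[
\rho(t)=\tfrac12\,b(t/2)\,e^{-A(t/2)-B(t/2)},
\qquad
p(t)=\int_0^t\rho(s)\rho(t-s)\,ds>0 .
\]

\begin{lem}[A positive component]\label{lem:density}
One has $\dP_o(\tau\in dt)\geq p(t)\,dt$.
\end{lem}

\begin{proof}
Under $\dP_o$ the first jump time has density $b(s)e^{-B(s)}$. Given that it
equals $s$, the particle comes back without another jump with probability
$e^{-A(s)}$, and then $\sigma=2s$. Thus $\dP_o(\sigma\in dt)\geq\rho(t)\,dt$. By
symmetry and the strong Markov property, $\tau$ is the sum of two independent
copies of $\sigma$.
\end{proof}

\subsection{Laplace transform of the return time}

Define the positive constants
\begin{equation}\label{eq:constants}
\gamma=1\wedge\big(b(1)-a(1)\big),\quad
\delta=\frac{\gamma}{8a(0)},\quad
\lambda_0=\frac{\gamma\delta}{4(1+2\delta)},\quad
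\kappa=\frac\gamma4+\lambda_0,\quad
M=(1+2\delta)^2 .
\end{equation}

\begin{lem}[Exponential moment]\label{lem:moment}
For every $z=(y,w)$, one has $\dE_z[e^{\lambda_0\tau}]\leq Me^{\kappa|y|}$.
\end{lem}

\begin{proof}
For $y\geq0$, let $r(y)=\delta\max(2-y,1)\in[\delta,2\delta]$ and
$G(y)=\int_0^y(ar+\lambda_0)\in[0,\kappa y]$, and put
\[
V(y,-1)=e^{G(y)},\qquad V(y,+1)=\big(1+r(y)\big)e^{G(y)} .
\]
For almost every $y>0$, we have $(L+\lambda_0)V(y,-1)=0$ and
\[
(L+\lambda_0)V(y,+1)=\big[\,r'-(b-a)r+ar^2+2\lambda_0(1+r)\,\big]e^{G}.
\]
Here $r'-(b-a)r\leq-\gamma\delta$, because $r'=-\delta$ and $b\geq a$ on
$(0,1)$, while $r'=0$ and $b-a\geq\gamma$ on $(1,\infty)$. By
\eqref{eq:constants}, each of $ar^2$ and $2\lambda_0(1+r)$ is at most
$\gamma\delta/2$. Hence $(L+\lambda_0)V\leq0$ almost everywhere on $\{y>0\}$.

If $y>0$ or $z=o$, then $Y>0$ during $(0,\sigma)$. Apply \eqref{eq:dynkin} with
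$S=t\wedge\sigma$, use $V\geq1$ and let $t\to\infty$. This gives
\[
\dE_z[e^{\lambda_0\sigma}]\leq V(z)\leq(1+2\delta)e^{\kappa|y|},
\]
and by symmetry the last bound holds for every $z$. Since $\tau$ is either the
first or the second visit to the origin at a positive time, the strong Markov
property at $\sigma$ concludes the proof.
\end{proof}

\section{The renewal equation}\label{sec:renewal}

Let $\nu$ be the law of $\tau$ under $\dP_o$, let $q(t)=\dP_o(\tau>t)$ and
$m=\dE_o[\tau]=\int_0^\infty q$. All we use in this section is that
\[
\nu(dt)\geq p(t)\,dt\ \text{ with }p>0,
\qquad\text{and}\qquad
\int e^{\lambda_0t}\,\nu(dt)\leq M .
\]
Convolutions are taken on the half-line, so that
$(\nu*h)(t)=\int_{(0,t]}h(t-s)\,\nu(ds)$ and $(1*h)(t)=\int_0^th$.

\begin{lem}[Exponential decay]\label{lem:renewal}
There is $\lambda\in(0,\lambda_0]$ with the following property. If
$h:[0,\infty)\to\dR$ is bounded and measurable, and
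\[
h=g+\nu*h\qquad\text{with}\qquad |g|\leq q\quad\text{and}\quad\int_0^\infty g=0,
\]
then $|h(t)|\leq Ce^{-\lambda t}$ for all $t\geq0$, where $C=6M/(\lambda m)\geq1$.
\end{lem}

\begin{proof}
Since $\nu*1=1-q$, integrating the equation over $[0,t]$ gives $q*h=1*g$.
Therefore, for any $\lambda\in(0,\lambda_0]$,
\begin{equation}\label{eq:new}
h=g+2\lambda\,(1*g)+k*h,\qquad\text{where}\quad k(dt)=\nu(dt)-2\lambda q(t)\,dt .
\end{equation}
Set $m_\lambda=\int_0^\infty e^{\lambda t}q(t)\,dt\geq m$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
1+\lambda m_\lambda=\int e^{\lambda t}\,\nu(dt)\leq M .
\end{equation}
In particular $C\geq1$, and
$\int e^{\lambda t}k(dt)=1-\lambda m_\lambda\leq1-\lambda m$. The negative part
$k_-$ of $k$ is at most $(2\lambda q-p)_+\,dt$, and $|k|=k+2k_-$. So
\[
\int e^{\lambda t}\,|k|(dt)\leq1-\lambda m+2\lambda I(\lambda),
\qquad\text{where}\quad
I(\lambda)=\int_0^\infty e^{\lambda t}\Big(2q(t)-\frac{p(t)}{\lambda}\Big)_+dt .
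\]
The last integrand is dominated by the integrable function
$2e^{\lambda_0t}q(t)$. For each $t>0$ it vanishes when $\lambda$ is small
enough, because $p(t)>0$. Thus $I(\lambda)\to0$ as $\lambda\to0$. We fix
$\lambda$ such that $I(\lambda)\leq m/4$, whence
$\int e^{\lambda t}|k|(dt)\leq1-\lambda m/2$.

Next, $(1*g)(t)=-\int_t^\infty g$. Markov's inequality and \eqref{eq:fubini}
then give
\[
e^{\lambda t}\,\big|g(t)+2\lambda(1*g)(t)\big|
\leq e^{\lambda t}q(t)+2\lambda m_\lambda\leq3M .
\]
For any $u>0$, the number $H=\sup_{t\leq u}e^{\lambda t}|h(t)|$ is finite, and
\eqref{eq:new} shows that $H\leq3M+(1-\lambda m/2)H$. That is, $H\leq C$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Define a probability measure by
$\mu(D)=\frac1m\int_0^\infty\dP_o(Z_t\in D,\ \tau>t)\,dt$. Fix a Borel set $D$
and put
\[
h_z(t)=\dP_z(Z_t\in D)-\mu(D),\qquad
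g_z(t)=\dE_z\big[\big(\ind_D(Z_t)-\mu(D)\big)\ind_{\{\tau>t\}}\big].
\]
Then $|g_z(t)|\leq\dP_z(\tau>t)$, and the strong Markov property at $\tau$ gives
\begin{equation}\label{eq:first}
h_z(t)=g_z(t)+\dE_z\big[h_o(t-\tau)\ind_{\{\tau\leq t\}}\big].
\end{equation}
For $z=o$ this reads $h_o=g_o+\nu*h_o$, and $\int_0^\infty g_o=0$ by the
definition of $\mu$. Lemma~\ref{lem:renewal} yields
$|h_o(t)|\leq Ce^{-\lambda t}$. We insert this bound in \eqref{eq:first}, and
use $C\geq1$ and Lemma~\ref{lem:moment}, to get
\[
|h_z(t)|\leq C\,\dE_z\big[e^{-\lambda(t-\tau)}\big]
\leq CMe^{\kappa|y|}e^{-\lambda t}.
\]
The constants do not depend on $D$, so
\begin{equation}\label{eq:final}
\TV{\mu_t^{y,w}-\mu}\leq CMe^{\kappa|y|}e^{-\lambda t}.
\end{equation}
The theorem follows from the triangle inequality, with $K=2CM$.
\end{proof}

\begin{rem}[Invariant law and reflected process]
By \eqref{eq:final}, $\mu$ is the unique invariant law of $Z$. It therefore
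coincides with the law computed in \cite[Proposition~1.3]{FGM2}, whose density
is proportional to $e^{A(|y|)-B(|y|)}$. The reflected process of \cite{FGM2} is
a measurable function of $Z_t$, and taking images does not increase the total
variation distance. So the convergence estimate of \cite[Theorem~1.9]{FGM2}
follows as well.
\end{rem}

\begin{rem}[Explicit constants]\label{rem:constants}
With $\kappa$, $\lambda_0$ and $M$ as in \eqref{eq:constants}, set
\[
m_0=4\int_0^\infty e^{-B(s)}\,ds,\qquad
T=\frac{2}{\lambda_0}\log\frac{32M}{\lambda_0m_0}.
\]
Then Theorem~\ref{th:main} holds with
\[
\lambda=\min\Big(\frac{\lambda_0}{2},\
\frac{m_0\,b(0)^2\,e^{-Tb(T)}}{128M^2}\Big),
\qquad K=\frac{12M^2}{\lambda m_0}.
\]
Indeed, under $\dP_o$ the time $\sigma$ is at least twice the first jump time,
so $m_0\leq m\leq M/\lambda_0$. In particular $T>t_0:=m_0/(16M)$. Since
$q(t)\leq Me^{-\lambda_0t}$ and $\lambda\leq\lambda_0/2$,
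\[
I(\lambda)\leq\int_0^\infty\big(2Me^{-\lambda_0t/2}-p(t)/\lambda\big)_+\,dt .
\]
Each of the intervals $(0,t_0)$ and $(T,\infty)$ contributes at most $m_0/8$. On
$[t_0,T]$ the integrand vanishes, because $a\leq b\leq b(T)$ on $(0,T]$ gives
$p(t)\geq\frac{t_0}{4}b(0)^2e^{-Tb(T)}\geq2M\lambda$. Hence $I(\lambda)\leq m/4$,
as required. These values are not meant to be sharp.
\end{rem}

\addcontentsline{toc}{section}{\refname}
\begin{thebibliography}{99}

\bibitem{Asmussen}
S.~Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.

\bibitem{BCF}
J.-B.~Bardet, A.~Christen and J.~Fontbona, Quantitative exponential bounds for
the renewal theorem with spread-out distributions, arXiv:1504.06184.

\bibitem{BL}
K.~S.~Berenhaut and R.~Lund, Geometric renewal convergence rates from hazard
rates, \emph{J. Appl. Probab.} 38 (2001), 180--194.

\bibitem{BR}
J.~Bierkens and G.~Roberts, A piecewise deterministic scaling limit of lifted
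Metropolis--Hastings in the Curie--Weiss model, \emph{Ann. Appl. Probab.} 27
(2017), 846--882.

\bibitem{BRZ}
J.~Bierkens, G.~Roberts and P.-A.~Zitt, Ergodicity of the zigzag process,
\emph{Ann. Appl. Probab.} 29 (2019), 2266--2301.

\bibitem{Davis}
M.~H.~A.~Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, 1993.

\bibitem{DMT}
D.~Down, S.~P.~Meyn and R.~L.~Tweedie, Exponential and uniform ergodicity of
Markov processes, \emph{Ann. Probab.} 23 (1995), 1671--1691.

\bibitem{EO}
R.~Erban and H.~G.~Othmer, From individual to collective behavior in bacterial
chemotaxis, \emph{SIAM J. Appl. Math.} 65 (2004), 361--391.

\bibitem{Fetique}
N.~F\'etique, Long-time behaviour of generalised Zig-Zag process,
arXiv:1710.01087.

\bibitem{FGM1}
J.~Fontbona, H.~Gu\'erin and F.~Malrieu, Quantitative estimates for the
long-time behavior of an ergodic variant of the telegraph process,
\emph{Adv. in Appl. Probab.} 44 (2012), 977--994.

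\bibitem{FGM2}
J.~Fontbona, H.~Gu\'erin and F.~Malrieu, Long time behavior of telegraph
processes under convex potentials, \emph{Stochastic Process. Appl.} 126 (2016),
3077--3101. Numbering refers to arXiv:1507.03503.

\bibitem{GP}
P.~Gwiazda and B.~Perthame, Invariants and exponential rate of convergence to
steady state in the renewal equation, \emph{Markov Process. Related Fields} 12
(2006), 413--424.

\bibitem{HM}
M.~Hairer and J.~C.~Mattingly, Yet another look at Harris' ergodic theorem for
Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and
Applications VI}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem{Kac}
M.~Kac, A stochastic model related to the telegrapher's equation,
\emph{Rocky Mountain J. Math.} 4 (1974), 497--509.

\bibitem{Perthame}
B.~Perthame, \emph{Transport Equations in Biology}, Birkh\"auser, 2007.

\bibitem{Stone}
C.~Stone, On moment generating functions and renewal theory,
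\emph{Ann. Math. Statist.} 36 (1965), 1298--1301.

\end{thebibliography}

\end{document}
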